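# First-order phase transitions in dipolar spin-1 Bose gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study thermal condensation of a homogeneous spin-1 Bose gas with magnetic dipole–dipole interactions (DDI). We derive the one-loop renormalization group (RG) equations without expanding in the anisotropic dispersion generated by the DDI, and we construct a quantity that decreases along the flow. This proves that the equations have no dipolar fixed point in the physical region and that every physical trajectory reaches the stability boundary at a finite scale. Near four dimensions, condensation is therefore first order for all stable couplings. In three dimensions, we obtain the density jump in closed form near the stability thresholds. There, dipolar fluctuations can select a polar condensate although the mean-field ground state is ferromagnetic.

## I. Introduction

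A spin-1 Bose gas can condense into a polar or a ferromagnetic state [1]. With contact interactions alone, the thermal transition is described by the $O(3)\times O(2)$ model. A two-loop RG study predicts a first-order transition [2]. The nonperturbative RG finds a very weak first-order transition on the ferromagnetic side [3], whereas resummed six-loop series suggest stable fixed points in three dimensions [4].

Less is known when the DDI is included. In a dipolar ferromagnet, the DDI is quadratic in the order parameter and leads to a stable fixed point [5], which has recently been studied nonperturbatively [6]. The polarized dipolar Bose gas has been treated in a large-$N$ expansion [7]. Neither case covers the spinor gas, where the DDI is quartic in a complex vector field.

The closest work is that of Pietilä and Möttönen [8]. They showed that the DDI is relevant at finite temperature and makes the dispersion anisotropic. They expanded their one-loop equations to first order in this anisotropy, found runaway flows numerically, and suggested a fluctuation-induced first-order transition. Their equations also have four dipolar fixed points, two of which lie beyond the range of the expansion. To our knowledge, neither the global flow nor the order of the transition has been determined since.

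In this work, we keep the anisotropy to all orders and correct a contact term of Ref. [8]. We prove that the flow runs away for every stable choice of couplings, and we find conditions that decide which condensate it leads to. We then calculate the discontinuity. We also obtain a nonperturbative dipolar crossover exponent, $0.72(2)$, in three dimensions.

The results of Sec. V are theorems about the one-loop equations. The thermodynamic results of Secs. VI A and VI B are leading terms of expansions with stated small parameters. They are not mathematically rigorous statements about the many-body Hamiltonian.

## II. The model

Near the transition we keep only the zero Matsubara frequency. In the Cartesian basis, we write $\psi=(\mathbf u+i\mathbf v)/\sqrt2$ with real vectors $\mathbf u$ and $\mathbf v$. The density is $n=|\psi|^2$ and the spin density is $\mathbf S=\mathbf u\times\mathbf v$. The Boltzmann weight is $e^{-E/k_BT}$, with

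$$
E=\int d^Dx\Big[\rho_T|\nabla\psi|^2+(\rho_L-\rho_T)|\nabla\!\cdot\!\psi|^2+rn+\frac g2n^2+\frac{f-g}{2}|S|^2\Big]+\frac w2\int_{\mathbf q}|S_L(\mathbf q)|^2 . \tag{1}
$$

Here $S_L=\hat{\mathbf q}\cdot\mathbf S$, $\int_{\mathbf q}=\int d^Dq/(2\pi)^D$, and $r$ is minus the shifted chemical potential. Initially $\rho_T=\rho_L=\hbar^2/2m$. We measure the anisotropy by $h=\rho_T/\rho_L-1$.

The usual contact couplings are $c_0$ and $c_2$, and the dipolar kernel is $4\pi c_{\rm dd}(\hat q_i\hat q_j-\delta_{ij}/3)$. Thus

$$
g=c_0,\qquad f=c_0+c_2-\frac{D-2}{D}\,w,\qquad w=4\pi c_{\rm dd}>0 , \tag{2}
$$

with $D=3$ for the physical gas.

Since $|S|\le n$, the quartic energy is nonnegative for $g,f\ge0$. A polar state has quartic energy density $gn^2/2$. A ferromagnetic state attains $fn^2/2$ by forming a helix of arbitrarily long pitch with $\nabla\cdot\mathbf S=0$. The stable region is therefore $g>0$, $f>0$.

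To continue the model to $D=4-\epsilon$, we give $\psi$ $D$ components, as in Ref. [5]. We treat the spin as the two-form $S=\mathbf u\wedge\mathbf v$, with

$$
|S|^2=\sum_{i<j}S_{ij}^2,\qquad |S_L|^2=|S|^2-\sum_j|\hat q_iS_{ij}|^2 .
$$

The longitudinal projector then has angular average $(D-2)/D$.

## III. Renormalization group calculation

We integrate out momentum shells at $\Lambda e^{-\ell}$ on the critical plane $r=0$, without rescaling the fields. The propagator is $k_BT\,G/(\rho_Tq^2)$, where $G=1+h\Pi$ and $\Pi=\hat{\mathbf q}\hat{\mathbf q}$. We use the flow parameter $\tau$ defined by

$$
\frac{d\tau}{d\ell}=\kappa\equiv\frac{k_BT\,K_D\,\Lambda^{-\epsilon}e^{\epsilon\ell}}{\rho_T^2},\qquad K_D=\frac{2}{(4\pi)^{D/2}\Gamma(D/2)} . \tag{3}
$$

The dimensionless couplings are $\kappa g$, $\kappa f$, and $\kappa w$. Evaluating the coefficients at $D=4$ gives the leading order in $\epsilon$. Evaluating them at $D=3$ gives the fixed-dimension scheme of Ref. [8].

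The form (1) is closed at one loop. A kernel that is nonanalytic at small momentum arises only by attaching loops to the ends of a dipolar line, and symmetry allows only $S$ at either end. Symmetry also allows only the two local quartic terms and the two gradient terms shown.

### A. Gradient terms

Only the exchange diagram of the term $-\frac w2\sum_j|\hat q_iS_{ij}|^2$ depends on the external momentum $\mathbf k$. With $\mathbf p$ in the shell, $\mathbf q=\mathbf p-\mathbf k$, and $G=G(\hat{\mathbf p})$, it equals

$$
\Sigma(\mathbf k)=-\frac{wk_BT}{\rho_T}\int_{\mathbf p}\frac1{p^2}\Big[\hat{\mathbf q}\hat{\mathbf q}\operatorname{tr}G+(\hat{\mathbf q}\cdot G\hat{\mathbf q})\,1-\hat{\mathbf q}(G\hat{\mathbf q})-(G\hat{\mathbf q})\hat{\mathbf q}\Big]. \tag{4}
$$

Let $\mathbf k_\perp$ be the part of $\mathbf k$ normal to $\mathbf p$. The bracket is

$$
1+(D-2)\hat{\mathbf q}\hat{\mathbf q}+h\Big[1-\hat{\mathbf p}\hat{\mathbf p}+\frac{\mathbf k_\perp\mathbf k_\perp-k_\perp^2(1-\hat{\mathbf p}\hat{\mathbf p})}{q^2}\Big].
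$$

Its term of order $k^2$, averaged over $\hat{\mathbf p}$, is

$$
\frac1{p^2}\Big[\frac{(D-2)^2}{D+2}\Big(\mathbf k\mathbf k-\frac{k^2}{D}\Big)+h\,\frac{D-2}{D}\big(\mathbf k\mathbf k-k^2\big)\Big].
$$

The transverse and longitudinal parts give

$$
\frac{d\ln\rho_T}{d\tau}=w\,\frac{D-2}{D}\Big(h+\frac{D-2}{D+2}\Big),\qquad
\frac{d\ln\rho_L}{d\tau}=-w(1+h)\frac{(D-1)(D-2)^2}{D(D+2)} . \tag{5}
$$

### B. Interaction terms

We expand about a uniform polar ($P$) or ferromagnetic ($F$) field of density $n$. For fast modes $\phi=(\delta\mathbf u,\delta\mathbf v)$, the interaction energy is $\frac n2\,\phi\cdot M\phi$. Here $M=M_0+wW$, with $M_0$ local and $W$ dipolar. Expanding $\frac12\operatorname{Tr}\ln$ to second order gives

$$
\frac{dg}{d\tau}=-Q_P,\qquad \frac{df}{d\tau}=-Q_F,\qquad Q=\tfrac12\big\langle\operatorname{tr}(GM)^2\big\rangle\ge0 , \tag{6}
$$

where the brackets denote an average over $\hat{\mathbf q}$.

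For the polar field $\mathbf u=\sqrt{2n}\,\mathbf e_1$, $\mathbf v=0$, we have

$$
\begin{aligned}
\phi\cdot M_0\phi&=g(\delta\mathbf u^2+2\delta u_1^2+\delta v_1^2)+(2f-g)\,\delta\mathbf v_\perp^2,\\
\phi\cdot W\phi&=2\,|(\mathbf e_1\wedge\delta\mathbf v)_L|^2 .
\end{aligned}\tag{7}
$$

The symbol $\perp$ denotes components normal to the background. The nonzero eigenvalue of $W$ is $2\sin^2\theta$, with multiplicity $D-2$, where $\cos\theta=\hat q_1$.

For the ferromagnetic field $\mathbf u=\sqrt n\,\mathbf e_1$, $\mathbf v=\sqrt n\,\mathbf e_2$, we have

$$
\begin{aligned}
\phi\cdot M_0\phi&=g\phi^2+f(\delta u_1+\delta v_2)^2+(f-g)\big(\phi\cdot J\phi+\delta\mathbf u_\perp^2+\delta\mathbf v_\perp^2\big),\\
\phi\cdot W\phi&=|(\mathbf e_1\wedge\delta\mathbf v+\delta\mathbf u\wedge\mathbf e_2)_L|^2 ,
\end{aligned}\tag{8}
$$

where $\phi\cdot J\phi=2(\delta u_1\delta v_2-\delta u_2\delta v_1)$. With $\chi=\hat{\mathbf q}_\perp^2$, the nonzero eigenvalues of $W$ are $1+\chi$ (once), $\chi$ ($D-3$ times), and $1$ ($D-3$ times). The averages are $\langle\chi\rangle=(D-2)/D$ and $\langle\chi^2\rangle=(D-2)/(D+2)$.

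A longitudinal fluctuation $\delta\psi\parallel\mathbf q$ produces no $S_L$ at linear order. Hence $W\Pi=0$ and $GWG=W$, which makes the full dependence on $h$ simple. With $\alpha=1+2h/D$,

$$
Q=\frac\alpha2\operatorname{tr}M_0^2+\frac{h^2R}{2D(D+2)}+w\operatorname{tr}M_0\langle W\rangle+\frac{w^2}2\langle\operatorname{tr}W^2\rangle . \tag{9}
$$

Here $R=\sum\big[(\operatorname{tr}B)^2+2\operatorname{tr}(B^{\rm sym})^2\big]$, summed over the four $D\times D$ blocks $B$ of $M_0$. Table I lists the traces.

**Table I.** Traces obtained from Eqs. (7) and (8).

| | Polar | Ferromagnetic |
|---|---|---|
| $\operatorname{tr}M_0^2$ | $(D+9)g^2+(D-1)(2f-g)^2$ | $2(2g-f)^2+2(D+3)f^2$ |
| $R$ | $(D+2)^2g^2+[g+(D-1)(2f-g)]^2+2\operatorname{tr}M_0^2$ | $16g^2+8Dgf+2D^2f^2$ |
| $\operatorname{tr}M_0\langle W\rangle$ | $2(D-1)(D-2)(2f-g)/D$ | $2(D+1)(D-2)f/D$ |
| $\langle\operatorname{tr}W^2\rangle$ | $\dfrac{4(D-2)(D^2-1)}{D(D+2)}$ | $\dfrac{2(D-2)(D^2+D+2)}{D(D+2)}$ |

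To find the flow of $w$, we take a slowly varying ferromagnetic background whose spin is longitudinal. Its quartic coupling is $f+w$, and $M$ becomes $M+wJ$. We subtract the equation for $f$ and use

$$
\Pi J\Pi=0,\quad \operatorname{tr}J^2=4,\quad \operatorname{tr}JM_0=6f-4g,\quad \operatorname{tr}J\langle W\rangle=2(D-2)/D .
$$

This gives

$$
\frac{d\ln w}{d\tau}=-L,\qquad L=\alpha(6f-4g+2w)+\frac{2(D-2)}{D}\,w . \tag{10}
$$

Finally, we write $d\ln(1+h)/d\tau=H$, which follows from Eq. (5). For $D=4$,

$$
\begin{aligned}
Q_P&=\alpha(8g^2-6gf+6f^2)+\tfrac{h^2}4(6g^2-4gf+5f^2)+3w(2f-g)+\tfrac52w^2,\\
Q_F&=\alpha(4g^2-4gf+8f^2)+\tfrac{h^2}3(g^2+2gf+2f^2)+5wf+\tfrac{11}6w^2,\\
H&=w(\tfrac23+h).
\end{aligned}\tag{11}
$$

For $D=3$,

$$
\begin{aligned}
Q_P&=\alpha(7g^2-4gf+4f^2)+\tfrac{h^2}{15}(27g^2-12gf+16f^2)+\tfrac43w(2f-g)+\tfrac{16}{15}w^2,\\
Q_F&=\alpha(4g^2-4gf+7f^2)+\tfrac{h^2}{15}(8g^2+12gf+9f^2)+\tfrac83wf+\tfrac{14}{15}w^2,\\
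H&=w(3+7h)/15 .
\end{aligned}\tag{12}
$$

These equations are exact in $h$ at one loop.

## IV. RG flow in limiting cases

For $D=3$ and $h=0$, the equations reduce to

$$
\begin{aligned}
dc_0/d\tau&=-\big(7c_0^2+4c_0c_2+4c_2^2+\tfrac{28}{45}w^2\big),\\
dc_2/d\tau&=-\big(6c_0c_2+3c_2^2+\tfrac{19}{45}w^2\big),\\
dw/d\tau&=-w\big(2c_0+6c_2+\tfrac23w\big).
\end{aligned}\tag{13}
$$

All dipolar coefficients agree with Ref. [8], as does Eq. (5). Among the dipolar terms linear in $h$, only the coefficient of $c_2c_{\rm dd}h$ differs.

Reference [8], however, has $5c_0^2+2c_2^2$ in the first line. The missing term is $2(c_0+c_2)^2$, which corresponds to counting one spin component instead of three in the closed density loop. Our contact terms agree with the one-loop part of Eqs. (A5) and (A6) of Ref. [4]. With them, the symmetric fixed point $c_2=0$ is unstable even without the DDI, as is known [2–4].

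The terms of order $h^2$ have an independent check. For $h\to\infty$ only the gradient part of $\psi$ fluctuates, as in the crumpling transition of a membrane with two embedding coordinates [9]. The membrane couplings $\bar u,\bar v$ enter through $g\propto\bar u+\bar v$ and $f\propto\bar u/2+\bar v$. The $h^2$ terms of Eq. (11) then become, up to a common factor,

$$
63\bar u^2+132\bar u\bar v+84\bar v^2,\qquad 40\bar u^2+112\bar u\bar v+80\bar v^2 .
$$

The same combinations follow from Eq. (5) of Ref. [10] at embedding dimension two.

## V. Complete RG analysis at finite temperatures

Throughout this section $D=3$ or $4$. The initial values, marked by a subscript $i$, satisfy $g_i,f_i,w_i>0$ and $h_i=0$. Along the flow, $w$ stays positive and $h$ increases.

### A. Runaway flow

Let $t=g+f$ and

$$
X=\frac{(1+h)\,t}{w}.
$$

Then

$$
\frac{dX}{d\tau}=-\frac{1+h}{w}\,\Delta,\qquad \Delta=Q_P+Q_F-t(L+H). \tag{14}
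$$

For $D=4$ and $D=3$, respectively,

$$
\begin{aligned}
\Delta&=(2+h)(8g^2-6gf+4f^2)+\tfrac{h^2}{12}(22g^2-4gf+23f^2)+\tfrac23w(11f-10g)-2hwt+\tfrac{13}3w^2,\\
\Delta&=\alpha(15g^2-10gf+5f^2)+\tfrac{h^2}3(7g^2+5f^2)+\tfrac1{15}w(37f-63g)-\tfrac95hwt+2w^2 .
\end{aligned}
$$

Define $\tilde\Delta=\Delta-\frac13[w^2+(1+h)^2t^2]$. For $D=4$, completing squares gives

$$
\begin{aligned}
\tilde\Delta={}&\tfrac12(ht-2w)^2+2\big[w-\tfrac53(g-f)\big]^2+\tfrac23wf+\tfrac19(91g^2-14gf+19f^2)\\
&+\tfrac{2h}3(11g^2-11gf+5f^2)+h^2\big[(g-f)^2+\tfrac1{12}f^2\big].
\end{aligned}\tag{15}
$$

For $D=3$,

$$
\begin{aligned}
\tilde\Delta={}&\tfrac43\big(w-\tfrac{27}{40}ht\big)^2+\tfrac13\big[w-\tfrac9{10}(7g-4f)\big]^2+\tfrac1{15}wf+\tfrac1{300}(431g^2+1336gf+104f^2)\\
&+\tfrac{4h}3(7g^2-6gf+2f^2)+h^2\big[\tfrac13(7g^2+5f^2)-\tfrac{1129}{1200}t^2\big].
\end{aligned}\tag{16}
$$

Every term is nonnegative for $g,f,w,h\ge0$. For the last one, the Cauchy–Schwarz inequality gives $(7g^2+5f^2)/3\ge35t^2/36$, and $35/36>1129/1200$.

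With $P=(1+h)w$, Eq. (14) now implies

$$
\frac{d}{d\tau}\arctan X\le-\frac P3 . \tag{17}
$$

As long as the trajectory remains in the stable region, therefore,

$$
\int_0^\tau P\,d\tau'<\frac{3\pi}2 . \tag{18}
$$

No coupling can diverge in that region at finite $\tau$. Since $H\le P$, Eq. (18) gives $1+h<e^{3\pi/2}$. By Eq. (5), $\rho_T$ increases and $\rho_L$ decreases, so each changes by less than this factor. The couplings $g$ and $f$ decrease, and $L\ge-4\alpha g$ allows $w$ to grow at most exponentially.

The trajectory also cannot stay in the stable region indefinitely. From $L\le(1+h)(6f+3w)$ and $X\le X_i$ we obtain

$$
\frac{d}{d\tau}\frac1P=\frac{L-H}{P}\le A\equiv6X_i+3 .
$$

Hence $\int_0^\tau P\,d\tau'\ge A^{-1}\ln(1+Aw_i\tau)$, which eventually contradicts Eq. (18). The trajectory must reach $\min(g,f)=0$ at some

$$
\tau_*<\frac{e^{3\pi A/2}-1}{Aw_i}. \tag{19}
$$

At $g=0$, all terms of $Q_P$ are nonnegative and its $w^2$ term is positive. The same holds for $Q_F$ at $f=0$. Finally, $\kappa$ is bounded below, so $\tau_*$ corresponds to a finite $\ell_*$. We have proved the following.

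**Theorem 1.** *Every physical trajectory crosses the stability boundary transversally at a finite scale $\ell_*$, with finite couplings, $w>0$, and $1+h<e^{3\pi/2}$. There is no fixed point or limit cycle with $g,f,w>0$ and finite $h\ge0$.*

The last assertion follows from Eq. (17), since $X$ is unchanged by rescaling the couplings.

### B. Polar and ferromagnetic runaway flows

We call the exit polar if $g=0<f$ and ferromagnetic if $f=0<g$. Let $z=f/g-1$ and $\omega=w/g$, and let a prime denote $d/ds$ with $ds=g\,d\tau$. Then

$$
z'=\alpha zp_1+h^2p_2-\omega p_3+\omega^2p_4,\qquad \omega'=\omega\,\mathcal G,\qquad h'=(1+h)H/g , \tag{20}
$$

with the coefficients of Table II.

**Table II.** Coefficients of Eq. (20) and constants used below.

| | $D=4$ | $D=3$ |
|---|---|---|
| $p_1$ | $2+4z+6z^2$ | $1+z+4z^2$ |
| $p_2$ | $(1+15z+25z^2+15z^3)/12$ | $(2+21z+27z^2+16z^3)/15$ |
| $p_3$ | $2(1+z)(1-3z)$ | $\frac43(1+z)(1-2z)$ |
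| $p_4$ | $(4+15z)/6$ | $(2+16z)/15$ |
| $\mathcal G$ | $6\alpha(1+z^2)+\frac{h^2}4(7+6z+5z^2)+\omega(6z-h)+\frac52\omega^2$ | $\alpha(5-2z+4z^2)+\frac{h^2}{15}(31+20z+16z^2)-\frac43\omega(1-2z+h)+\frac{16}{15}\omega^2$ |
| $b,\ z_*$ | $1/4,\ 4/15$ | $1/8,\ 1/8$ |

We minimize $\mathcal G$ over $\omega$, and then minimize the coefficient of each power of $h$ over $z$. In both dimensions this gives $\mathcal G\ge4+2h+h^2$. Thus $\omega$ increases and $h'\le\omega'$, so that $h\le\omega$.

Consider the region

$$
\Omega=\{z\le-\min(b\omega,z_*)\}.
$$

For $-1\le z\le-z_*$ we have $p_1>0$, $p_3\ge0$, and $p_4\le0$. Also $p_2<0$, because $p_2$ is increasing and $p_2(-z_*)<0$. Hence $z'<0$ there.

On the remaining boundary of $\Omega$, where $z=-b\omega$ and $\omega\le z_*/b$, we find for $D=4$ and $D=3$, respectively,

$$
\begin{aligned}
(z+b\omega)'&=-\omega-\tfrac1{12}\omega^2+\tfrac12h\omega-\tfrac18h\omega^2+\tfrac{h^2}{12}\big(1+\tfrac32\omega+\tfrac7{16}\omega^2\big),\\
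(z+b\omega)'&=-\tfrac56\omega-\tfrac{49}{320}\omega^2+\tfrac13h\omega-\tfrac{13}{96}h\omega^2+\tfrac{h^2}{15}\big(2+\tfrac54\omega+\tfrac7{64}\omega^2\big).
\end{aligned}
$$

Both expressions are below $-\omega/6$ for $h\le\omega\le z_*/b$. Trajectories therefore cannot leave $\Omega$, and they exit with $f=0$.

They cannot exit through the corner $g=f=0$. That would require $\omega\to\infty$ and $z\to Q_F/Q_P-1=-z_*$, whereas $z$ decreases strictly once $z\le-z_*$. Every trajectory in $\Omega$ thus has a ferromagnetic exit. By Eq. (2), $\Omega$ contains all initial conditions with $c_2\le0$.

For $w=h=0$ and $z>0$, the variable $z$ diverges at finite $s$, with $z'\propto z^3$. Then $\int z\,ds$ converges and $\int z^2ds$ diverges, so $g\to0$ while $f$ stays positive. This polar exit is transversal. It therefore persists for small $w$ and $h$.

It remains to treat small $\zeta=c_2/c_0$ and $\omega$. Let $\varrho^2=\zeta^2+\omega^2$. Using $h\le\omega$, Eq. (20) becomes

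$$
\zeta'=[D-2+O(\varrho)]\,\zeta+O(\omega^2),\qquad \omega'=[D+2+O(\varrho)]\,\omega . \tag{21}
$$

In a small disk $\varrho\le\delta$ we have $\varrho'\ge\varrho/2$, and so $\int\varrho\,ds\le2\delta$. Integrating Eq. (21) to the edge of the disk gives

$$
\zeta=x\,\omega^{\vartheta}e^{O(\delta)}+O(\omega^2),\qquad x=\frac{\zeta_i}{\omega_i^{\vartheta}},\qquad \vartheta=\frac{D-2}{D+2}.
$$

If $x$ is small enough, the point on the edge has $\zeta<\omega/5$ and lies in $\Omega$. If $x$ is large enough, it lies arbitrarily close to $(\zeta,\omega,h)=(\delta,0,0)$, and the exit is polar.

**Theorem 2.** *The exit is ferromagnetic whenever $c_2\le0$ initially. For fixed $c_2>0$, it is polar if the DDI is weak enough. There are constants $0<C_1\le C_2$ such that, for small initial ratios, the exit is ferromagnetic if $c_2/c_0<C_1(w/c_0)^\vartheta$ and polar if $c_2/c_0>C_2(w/c_0)^\vartheta$.*

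Thus an arbitrarily weak DDI does not drive a polar gas ferromagnetic, contrary to the conclusion of Ref. [8]. Since $\vartheta<1$, however, the ferromagnetic flow extends far beyond the mean-field boundary $f=g$.

## VI. Effects associated with the runaway flow

We now evaluate the effective potential at the stability boundary, following Coleman and Weinberg [11] and Rudnick [12]. We denote the vanishing coupling by $g_Y$, with $g_P=g$ and $g_F=f$.

### A. Near four dimensions

We fix the ratios of the bare couplings and take the bare dimensionless couplings to be $O(\epsilon)$. The flow is invariant under multiplying $g,f,w$ by a constant and dividing $\tau$ by it. By Eq. (3) and the bound on $\rho_T$, $\kappa$ stays within constant factors of $\kappa_i+\epsilon\tau$. All dimensionless couplings therefore remain $O(\epsilon)$ up to $\ell_*$. Higher loops perturb the flow by relative amounts $O(\epsilon)$ on a finite interval, and they cannot remove a transversal crossing.

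At the boundary, Eqs. (7) and (8) show that $M\ge0$. Let $\mu_j(\hat{\mathbf q})\ge0$ be the eigenvalues of $GM$, and let $\Lambda_*=\Lambda e^{-\ell_*}$. All couplings below are evaluated at $\ell_*$.

We stop the flow at $\ell_*-\ell_0$, with $1\ll\ell_0\ll1/\epsilon$, where $g_Y\simeq\kappa Q_Y\ell_0$. The remaining modes are integrated using

$$
\int_0^Kq^3\ln\Big(1+\frac{y}{q^2}\Big)dq=\frac{yK^2}{2}+\frac{y^2}4\Big(\ln\frac y{K^2}-\frac12\Big)+O(y^3/K^2).
$$

The linear term shifts $r$, and the dependence on $\ell_0$ cancels. We obtain

$$
V(n)=rn+\frac{\kappa Q_Y}{4}\,n^2\ln\frac n{n_1},\qquad
n_1=\rho_T\Lambda_*^2\exp\Big[\frac12-\frac{\langle\sum_j\mu_j^2\ln\mu_j\rangle}{2Q_Y}\Big]. \tag{22}
$$

Other spinors have a positive tree-level quartic energy, which is larger by one order in $\epsilon$. The exception is an exit near the corner, where the two phases compete.

Theorem 1 gives $Q_Y>0$. The conditions $V=dV/dn=0$ then have the solution

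$$
\Delta n_0=\frac{n_1}{e},\qquad r_c=\frac{\kappa Q_Y}{4}\,\Delta n_0>0 . \tag{23}
$$

Since $r_c/(\mu_j\Delta n_0)=O(\epsilon)$ for the massive modes, it was consistent to omit $r$ inside the logarithm. The normal phase at $r_c$ is weakly coupled and has the finite correlation length $(\rho_T/r_c)^{1/2}$, so no other instability occurs first.

*For sufficiently small $\epsilon$, condensation is therefore first order for any fixed stable ratios of the couplings with $w>0$. The condensate density jumps by $\Delta n_0$, into the phase selected by the exit.*

### B. Three dimensions near the stability thresholds

In $D=3$, we can use the distance to a threshold as the small parameter. Let $g_m=\max(g,f,w)$, with the bare couplings, and let $\lambda=(2\pi\hbar^2/mk_BT)^{1/2}$. We assume

$$
\frac{g_m}{k_BT\lambda^3}\ll\frac{g_Y}{g_m}\ll1 . \tag{24}
$$

This window exists in a sufficiently dilute gas.

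A real mode with gap $\mathcal E$ contributes a term linear in $\mathcal E$, which shifts $r$, and a term $-\gamma\mathcal E^{3/2}$. Here

$$
\gamma=\frac{k_BT}{12\pi}\Big(\frac{2m}{\hbar^2}\Big)^{3/2}=\frac{2\sqrt\pi}{3\lambda^3\sqrt{k_BT}} .
$$

The modes with gaps of order $g_mn$ therefore give

$$
V(n)=rn-\gamma C_Yn^{3/2}+\tfrac12g_Yn^2,\qquad C_Y=\big\langle\operatorname{tr}M^{3/2}\big\rangle_{g_Y=0}. \tag{25}
$$

This is the mechanism of Halperin, Lubensky, and Ma [13], with spin fluctuations in place of the gauge field.

At $g=0$, the nonzero polar eigenvalues of $M$ are $2f$ and $2f+2w\sin^2\theta$. At $f=0$, the ferromagnetic ones are $2g$ (twice) and $w(1+\cos^2\theta)$, with $\theta$ measured from $\mathbf S$. Thus

$$
C_P=(2f)^{3/2}+\big\langle(2f+2w\sin^2\theta)^{3/2}\big\rangle,\qquad C_F=2(2g)^{3/2}+I_Fw^{3/2}, \tag{26}
$$

where

$$
I_F=\int_0^1(1+y^2)^{3/2}dy=\frac{7\sqrt2+3\ln(1+\sqrt2)}{8}\approx1.568 .
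$$

Coexistence occurs at

$$
\Delta n_0=\Big(\frac{\gamma C_Y}{g_Y}\Big)^2,\qquad r_c=\frac{\gamma^2C_Y^2}{2g_Y}. \tag{27}
$$

The corrections follow from the power counting used for gauge theories [14].

- A $j$-loop graph of the massive modes is of order $\gamma^jg_m^{j-1}(g_mn)^{2-j/2}$. At $n=\Delta n_0$, each further loop costs a factor $g_Y/g_m$, up to logarithms.
- The light modes contribute $O(\gamma r_c^{3/2})$, which is a fraction $(g_Y/g_m)^{3/2}$ of the terms kept.
- The loop parameter of the normal phase is $\gamma g_m/\sqrt{r_c}\sim(g_Y/g_m)^{1/2}$.
- The first inequality in Eq. (24) gives $g_m\Delta n_0\ll k_BT$, which justifies the classical description.

At leading order $\partial r/\partial\mu=-1$, so the total density has the same jump, $\Delta n=\Delta n_0$.

Let $a_0$ and $a_2$ be the scattering lengths, $\bar a=(a_0+2a_2)/3$, and $a_{\rm dd}=mc_{\rm dd}/3\hbar^2$. The ferromagnetic threshold is $a_2=a_{\rm dd}$, and just above it

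$$
\Delta n\,\lambda^3=\frac{8\pi}{9}\,\frac{\big[2(2\bar a)^{3/2}+I_F(3a_{\rm dd})^{3/2}\big]^2}{\lambda\,(a_2-a_{\rm dd})^2}. \tag{28}
$$

When both $g$ and $f$ are much smaller than $w$, the DDI alone produces the cubic term, and we must compare all spinors. For $p=1-|S|^2/n^2$, the quartic coupling is $f+(g-f)p$. The nonzero eigenvalue of $W$ is twice the expectation value of $(\hat{\mathbf q}\cdot\mathbf F)^2$, where $\mathbf F$ is the spin operator. It equals

$$
1+\cos^2\theta+\sqrt p\,\sin^2\theta\cos2\varphi .
$$

We expand its $3/2$ power in $\sqrt p$. Odd terms average to zero, and the even binomial coefficients $\binom{3/2}{2k}$ are positive. Hence $C(p)$ is convex and $V$ is concave in $p$, so only the polar and ferromagnetic states can be optimal.

For the polar state, $C_P=I_Pw^{3/2}$ with $I_P=3\sqrt2\pi/8\approx1.666$. The first condensate to appear is the one with the larger $r_c$. It is polar if

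$$
\frac gf<\Big(\frac{I_P}{I_F}\Big)^2=\bigg[\frac{3\sqrt2\,\pi}{7\sqrt2+3\ln(1+\sqrt2)}\bigg]^2\approx1.129 . \tag{29}
$$

Mean-field theory puts this boundary at $g/f=1$. The corner of the $D=3$ flow in Sec. V B gives the nearby value $8/7$.

For $1<g/f<1.129$, the difference

$$
V_P-V_F=-\gamma(C_P-C_F)\,n^{3/2}+\tfrac12(g-f)\,n^2
$$

changes sign once as $n$ grows. *On raising the chemical potential, the gas then passes from the normal phase to a polar condensate and on to a ferromagnetic one, through two first-order transitions.* This is a dipolar instance of selection by fluctuations, which is known for contact interactions in spin-2 gases [15].

### C. Weak DDI in three dimensions

For $|c_2|,w\ll c_0$, the flow first approaches the $O(6)$ fixed point. The spin density is a traceless symmetric bilinear of the six real fields, with scaling dimension $\Delta_T$. The DDI couples two such operators through a kernel proportional to $|\mathbf x|^{-3}$, and short-distance fluctuations do not renormalize this tail. The scaling argument used for other long-range perturbations [5,16] gives

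$$
y_{\rm dd}=3-2\Delta_T=0.72(2). \tag{30}
$$

We have used $\Delta_T=1.1401^{+0.0085}_{-0.0095}$ from Ref. [17], which assumes that the $O(6)$ model saturates the bootstrap bound.

As a check, the one-loop value $\Delta_T=D-2+\epsilon/(D+4)$ gives $D-2\Delta_T=\epsilon(D+2)/(D+4)$. The same result follows from Eq. (21) at the fixed point $\kappa g=\epsilon/(D+4)$.

The contact perturbation $c_2$ has the smaller exponent $y_2\approx0.27$ [4], or $0.367$ in the approximation of Ref. [3]. For $^{87}$Rb, the ratios quoted in Ref. [8] give $|c_2|/c_0\approx0.005$ and $w/c_0\approx0.006$. In units of the Ginzburg length and up to prefactors, the two crossover lengths are

$$
(c_0/w)^{1/y_{\rm dd}}\sim10^3,\qquad (c_0/|c_2|)^{1/y_2}\sim10^6\text{–}10^8 .
$$

At zero field, the DDI thus ends the $O(6)$ regime several orders of magnitude before the contact mechanism of Ref. [3] does. Both lengths still exceed typical cloud sizes.

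## VII. Discussion

We have determined the global behavior of the one-loop flow of the dipolar spin-1 gas at arbitrary anisotropy. The flow always runs away, and the dipolar fixed points reported in Ref. [8] at positive couplings and $h\ge0$ do not survive in the complete equations. The first-order transition suggested there follows from controlled calculations in two regimes: for all stable couplings near four dimensions, and near the stability thresholds in three dimensions. In the second regime, Eqs. (28) and (29) contain no adjustable parameters.

We have not established the order of the transition for all couplings in three dimensions. There the one-loop scheme has no small parameter, and it cannot exclude fixed points that appear only at high orders. For example, Ref. [4] proposes a polar fixed point whose spin structure factor scales as $q^{\eta_H-2}$, with $\eta_H=2.70(9)$. The argument of Sec. VI C would give $y_{\rm dd}=2-\eta_H=-0.70(9)$ at that point, so a weak DDI would not destabilize it. If it exists, the first-order polar transition of Sec. VI B should become continuous farther from the threshold. Simulations of Eq. (1) could decide this question, with Eqs. (27) and (29) as benchmarks.

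## References

[1] T.-L. Ho, Phys. Rev. Lett. **81**, 742 (1998); T. Ohmi and K. Machida, J. Phys. Soc. Jpn. **67**, 1822 (1998).

[2] G. Szirmai, arXiv:cond-mat/0505657.

[3] T. Debelhoir and N. Dupuis, arXiv:1608.01817.

[4] M. De Prato, A. Pelissetto, and E. Vicari, arXiv:cond-mat/0312362.

[5] A. Aharony and M. E. Fisher, Phys. Rev. B **8**, 3323 (1973).

[6] G. Kalagov and N. Lebedev, arXiv:2602.04313; A. Matsumoto, Y. Nakayama, T. Onagi, and S. Rychkov, arXiv:2605.11573.

[7] K. Ladovrechis and F. S. Nogueira, arXiv:2612.26516.

[8] V. Pietilä and M. Möttönen, arXiv:1103.5790.

[9] M. Paczuski, M. Kardar, and D. R. Nelson, Phys. Rev. Lett. **60**, 2638 (1988).

[10] J.-P. Kownacki and D. Mouhanna, arXiv:0811.0884.

[11] S. Coleman and E. Weinberg, Phys. Rev. D **7**, 1888 (1973).

[12] J. Rudnick, Phys. Rev. B **18**, 1406 (1978).

[13] B. I. Halperin, T. C. Lubensky, and S.-k. Ma, Phys. Rev. Lett. **32**, 292 (1974).

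[14] P. Arnold and O. Espinosa, Phys. Rev. D **47**, 3546 (1993).

[15] J. L. Song, G. W. Semenoff, and F. Zhou, Phys. Rev. Lett. **98**, 160408 (2007); A. M. Turner, R. Barnett, E. Demler, and A. Vishwanath, Phys. Rev. Lett. **98**, 190404 (2007).

[16] A. Weinrib and B. I. Halperin, Phys. Rev. B **27**, 413 (1983).

[17] F. Kos, D. Poland, and D. Simmons-Duffin, arXiv:1307.6856, Table 3.
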